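# Normalizers of $p$-subgroups in regular localities

Claude

*Autonomous unpublished manuscript*

## Introduction

This paper concerns Theorem E of Chermak's *Finite Localities III*. We use the terminology of [Ch1], [Ch2] and [Ch3], and cite results from them with the prefixes I, II and III. As in III.9.1, $\mathcal H\preccurlyeq\mathcal L$ means that the partial group $\mathcal H$ is a subset of $\mathcal L$ and that the inclusion is a homomorphism.

Let $(\mathcal L,\Delta,S)$ be a regular locality on $\mathcal F$. Theorem E lists three constructions which preserve regularity: (a) partial normal subgroups, (b) normalizers of $p$-subgroups, and (c) certain quotients. Point (b) provides a regular locality $\mathcal L_X\preccurlyeq\mathcal L$ on $N_{\mathcal F}(X)$, for $X$ fully normalized, but only when $X\le F^*(\mathcal L)$.

Henke [He3] has since reproved and sharpened Theorems C and D. For general $X$ she works in the larger subcentric locality $\mathcal L^s$, remarking that no canonical construction inside $\mathcal L$ is apparent. A second problem is posed in the introduction to [Ch3]: to find a version of (b) for *semi-regular* localities, the images of regular localities under projections. These motivate the theory of kernels in [GH], but I know of no such version in the literature.

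We weaken the hypothesis in (b), extend (b) to semi-regular localities, and show that no choice of objects removes the hypothesis altogether. Our theorems are lettered F, G, H, to keep them apart from those of [Ch3].

For a component $\mathcal K$ of $\mathcal L$ and a subgroup $X\le S$, put
$$T_{\mathcal K}=S\cap\mathcal K,\qquad X_{\mathcal K}=T_{\mathcal K}\cap N_X(\mathcal K)C_S(\mathcal K).$$
Say that $X$ is *inner on* $\mathcal K$ if $N_X(\mathcal K)\le T_{\mathcal K}C_S(\mathcal K)$. Say that $X$ is *admissible* if, for each component $\mathcal K$, either $X$ is inner on $\mathcal K$ or $X_{\mathcal K}$ is an object of the regular locality $\mathcal K$.

Subgroups of $S\cap F^*(\mathcal L)$ are admissible. But an admissible subgroup may also act in any way on $O_p(\mathcal L)$, and may permute the components in any way.

**Theorem F.** *Let $(\mathcal L,\Delta,S)$ be a regular locality on $\mathcal F$.*

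(a) *If $X\le S$ is fully normalized and admissible, then there is a unique regular locality $\mathcal L_X$ on $N_{\mathcal F}(X)$ with $\mathcal L_X\preccurlyeq\mathcal L$.*

(b) *If $S$ is inner on every component, then every subgroup of $S$ is admissible, and $\mathcal L=\mathcal L^s$ as partial groups.*

In case (b), Theorems C and D therefore describe the subcentric locality itself. The extra generality in (a) is what the second problem requires, because the preimage of a subgroup under a projection need not lie in $F^*(\mathcal L)$.

**Theorem G.** *Let $\rho:\mathcal L\to\bar{\mathcal L}$ be a projection of a regular locality, let $\bar{\mathcal F}$ be the fusion system of $\bar{\mathcal L}$, and let $\bar X$ be fully normalized in $\bar{\mathcal F}$. Assume, for each component $\mathcal K$ of $\mathcal L$, that every element of $\bar X$ normalizing $\mathcal K\rho$ acts on it as an element of $T_{\mathcal K}\rho$. Then there is a semi-regular locality $\bar{\mathcal L}_{\bar X}\preccurlyeq\bar{\mathcal L}$ on $N_{\bar{\mathcal F}}(\bar X)$.*

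The assumption holds whenever $\bar X\le F^*(\mathcal L)\rho$. It is void when $E(\mathcal L)\rho=\mathbf 1$.

One would like Theorem E(b) for every fully normalized $X$, if necessary with other objects in place of $\delta(\mathcal F)$. This is impossible, even if one gives up uniqueness and point (c).

**Theorem H.** *Let $p$ be any prime, and let $\mathfrak M$ be a class of proper localities at $p$. Assume the following for each member $(\mathcal M,\Delta,S)$, with fusion system $\mathcal F$.*

(A) *If $\mathcal N\trianglelefteq\mathcal M$, then $(\mathcal N,\Delta',S\cap\mathcal N)$ is a member for some $\Delta'$.*

(B) *If $X$ is fully normalized in $\mathcal F$, then there is a member $\mathcal M'\preccurlyeq\mathcal M$ on $N_{\mathcal F}(X)$.*

*Then some finite group has a $p$-fusion system which is not the fusion system of any member of $\mathfrak M$. In particular, for every $p$, Theorem E(b) becomes false if the hypothesis $X\le F^*(\mathcal L)$ is deleted.*

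A small counterexample, with $|X|=2$ and $|S|=64$, is given in 4.4. One part of Henke's remark is not settled here: whether a regular locality always contains *some* proper locality on $N_{\mathcal F}(X)$, of which nothing further is required.

## Section 1: Recollections

Maps are written on the right. For a word $w$ and $P\le S_w$, we write $P^w$ for the image of $P$ under successive conjugation by the entries of $w$.

**Lemma 1.1.** *Let $(\mathcal L,\Delta,S)$ be a locality.*

(a) *If $w=(g_1,\dots,g_n)\in\mathbf D$ and $f_i=g_1\cdots g_i$, then $S_w=\bigcap_i S_{f_i}$.*

(b) *For $s\in S$ and $g\in\mathcal L$, we have $s\in S_g$ if and only if $sg\in gS$. In that case $sg=gs^g$.*

*Proof.* In (a), the inclusion from left to right is clear. If $s\in S_{f_{i-1}}\cap S_{f_i}$, then $s^{f_{i-1}}\in S_{(f_{i-1}^{-1},f_i)}\le S_{g_i}$. This gives the other inclusion.

In (b), suppose $sg=gs'$ with $s'\in S$. As $S_{sg}=(S_g)^{s^{-1}}$ and $S_{gs'}=S_g$, the element $s$ normalizes $S_g$. So $(g^{-1},s,g)\in\mathbf D$, with product $s'$. The converse is immediate. ∎

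The rest of this section consists of known results.

**1.2** (I.3.11–I.3.14, I.4.3). Let $\mathcal N$ be a partial normal subgroup of a locality $\mathcal L$, and put $T=S\cap\mathcal N$. Let $\rho$ be a projection with kernel $\mathcal N$. Each fibre of $\rho$ contains an element $f\in N_{\mathcal L}(T)$ with two properties:

- $S_f$ is the full preimage in $S$ of $(S\rho)_{f\rho}$;
- every $g$ in the fibre is a product $nf$, with $n\in\mathcal N$ and $S_g=S_{(n,f)}$.

We call $g=nf$ a *splitting* of $g$.

**1.3.** Let $\mathcal L$ be a proper locality on $\mathcal F$.

(a) The set $\mathcal F^s$ is $\mathcal F$-closed, and $\mathcal L$ is the restriction of a proper locality $\mathcal L^s$ with object set $\mathcal F^s$. Intersection with $\mathcal L$ is a bijection between their sets of partial normal subgroups (II.A1, II.A2; [He1, Theorem A]).

(b) Each $g\in\mathcal L^s$ is the product of a word $w$ with entries in $\mathcal L$ and with $S_w=S_g$ (III.3.5).

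(c) A fully centralized subgroup $P$ is subcentric if and only if $C_{\mathcal F}(P)$ is constrained. Normal subsystems of constrained systems are constrained [He1, Lemma 3.1, Proposition 3(b)].

(d) $P$ is subcentric if and only if $O_p(\mathcal F)P$ is. If $Q$ is fully normalized and $P\in N_{\mathcal F}(Q)^s$, or if $Q$ is fully centralized and $P\in C_{\mathcal F}(Q)^s$, then $PQ\in\mathcal F^s$ [He1, Proposition 2].

**1.4.** Let $\mathcal L$ be regular, and put $T=S\cap E(\mathcal L)$. The following facts are in III.7, III.8 and [He3, Theorems 3 and 4]. See [He2] for central products, and [He4, §1.2] for (a).

(a) $N_{\mathcal L}(T)$ is a group. It acts on $\mathcal L$ by conjugation, as automorphisms, and so permutes the components.

(b) $E(\mathcal L)$ is the central product of the components. Thus each $e\in E(\mathcal L)$ is a product of commuting *coordinates*, one from each component $\mathcal K$, unique up to a factor in $Z(\mathcal K)$. Products are computed coordinatewise, and $T=\prod T_{\mathcal K}$.

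(c) If $\mathcal N\trianglelefteq\mathcal L$, then each component lies in $\mathcal N$ or centralizes $\mathcal N$.

(d) The object set $\delta(\mathcal K)$ of a component is the set of subcentric subgroups of its fusion system $\mathcal E_{\mathcal K}$. If $U_{\mathcal K}\in\delta(\mathcal K)$ for all $\mathcal K$, then $O_p(\mathcal F)\prod U_{\mathcal K}\in\delta(\mathcal F)$ (see III.2.10(e)).

(e) A word $w$ in $\mathcal L^s$ lies in $\mathbf D(\mathcal L)$ if and only if $S_w\in\delta(\mathcal F)$, and this holds if and only if $S_w\cap T\in\delta(\mathcal F)$. (Apply 1.3(d) to $S_w\cap F^*(\mathcal L)=O_p(\mathcal F)(S_w\cap T)$.)

**1.5** (III.9.5, III.9.6, III.9.9; [He3, Theorem 5]). Let $\mathcal L$ be regular and $X$ fully normalized. There is a regular locality $\mathcal L_X\preccurlyeq\mathcal L^s$ on $N_{\mathcal F}(X)$. Its domain consists of the words $w$ in $N_{\mathcal L^s}(X)$ with $N_{S_w}(X)\in\delta(N_{\mathcal F}(X))$. It satisfies $E$-balance: $S\cap E(\mathcal L_X)\le S\cap E(\mathcal L)$.

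## Section 2: Admissible subgroups

In Sections 2 and 3, $(\mathcal L,\Delta,S)$ is a regular locality on $\mathcal F$, and $T=S\cap E(\mathcal L)$.

**Lemma 2.1.** *Let $e\in E(\mathcal L)$ have $\mathcal K$-coordinate $k$, and let $y\in S_e$. Then $y^e\in yT$. If $y=tc$ with $t\in T_{\mathcal K}$ and $c\in C_S(\mathcal K)$, then $t\in S_k\cap S_e$, $t^e=t^k$, and $c^e\in C_S(\mathcal K)$.*

*Proof.* The element $u=y^{-1}y^e=(e^y)^{-1}e$ lies in $S\cap E(\mathcal L)=T$, and $e^y=eu^{-1}$.

Suppose $y=tc$. Comparing $\mathcal K$-coordinates gives $k^t=k^y\in kT_{\mathcal K}$, so $t\in S_k$ by 1.1(b). The other coordinates of $e$ centralize $T_{\mathcal K}$. Hence $t\in S_e$ and $t^e=t^k$.

Now $c\in S_e$, so $c^e=cv$ and $e^c=ev^{-1}$ for some $v\in T$. Since $k^c=k$, the $\mathcal K$-coordinate of $v$ lies in $Z(\mathcal K)$. Thus $v$ and $c^e$ centralize $\mathcal K$. ∎

**Corollary 2.2.** *Let $w$ be a word in $\mathcal L^s$, and let $Y\le S_w$. There is a permutation $\mathcal K\mapsto\mathcal K'$ of the components such that:*

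(a) *$Y_{\mathcal K}\le S_w$ and $(Y_{\mathcal K})^w=(Y^w)_{\mathcal K'}$;*

(b) *$Y$ is inner on $\mathcal K$ if and only if $Y^w$ is inner on $\mathcal K'$;*

(c) *$Y_{\mathcal K}\in\delta(\mathcal K)$ if and only if $(Y^w)_{\mathcal K'}\in\delta(\mathcal K')$.*

*Proof.* By 1.3(b) and 1.2, it suffices to treat a single letter from $N_{\mathcal L}(T)$ or from $E(\mathcal L)$. In the first case use 1.4(a). In the second take $\mathcal K'=\mathcal K$, and apply 2.1 to the letter and to its inverse. ∎

The next proof uses the diagonal construction familiar from $L$-balance arguments in finite groups.

**Lemma 2.3.** *If $Y\in\mathcal F^s$ is inner on $\mathcal K$, then $Y_{\mathcal K}\in\delta(\mathcal K)$.*

*Proof.* Let $U$ be the product of the groups $Y_{\mathcal J}$ over all components $\mathcal J$. Then $Y$ normalizes $U$, and $Y\cap T\le U$. Replacing $Y$ by $YU$ preserves the hypotheses and changes no $Y_{\mathcal J}$. So we may assume $Y\cap T=U$.

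By 2.2 we may replace $Y$ by any conjugate. First make $Y$ fully normalized, and then apply a morphism on $N_S(U)$ which makes $U$ fully normalized [AKO, I.2.6(c)]. As $N_S(Y)\le N_S(U)$, both groups are now fully normalized.

We claim that $Y_{\mathcal K}$ is fully centralized in $\mathcal E_{\mathcal K}$. An $\mathcal E_{\mathcal K}$-morphism $\phi$ on $Y_{\mathcal K}$ extends to an $\mathcal F$-morphism on $U$ centralizing the other $Y_{\mathcal J}$. Since $U$ is receptive and $T$ is strongly closed, $|C_T(U\phi)|\le|C_T(U)|$. The preimage of $C_T(U)$ in the direct product of the $T_{\mathcal J}$ is the direct product of the $C_{T_{\mathcal J}}(Y_{\mathcal J})$, and similarly for $U\phi$. The claim follows. In particular $\mathcal C=C_{\mathcal E_{\mathcal K}}(Y_{\mathcal K})$ is saturated.

Let $E^s\trianglelefteq\mathcal L^s$ correspond to $E(\mathcal L)$, and put
$$G=C_{\mathcal L^s}(Y)\cap E^s,\qquad R=O_p(G).$$
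The group $N_{\mathcal L^s}(Y)$ has characteristic $p$, has $N_S(Y)$ as a Sylow subgroup, and has $G$ as a normal subgroup. Hence
$$C_G(R)\le R\le C_T(Y).$$
It follows that $R_{\mathcal K}$ centralizes $Y_{\mathcal K}$.

Let $k\in\mathcal K$ centralize $Y_{\mathcal K}$. Since $Y$ is inner on $\mathcal K$, the group $N_Y(\mathcal K)$ fixes $k$. Take a right transversal $1=y_1,\dots,y_r$ for $N_Y(\mathcal K)$ in $Y$, and put
$$\hat k=k^{y_1}\cdots k^{y_r}\in E(\mathcal L).$$
Then $Y$ fixes $\hat k$, so $\hat k\in G$ by 1.1(b). Thus $\hat k$ normalizes $R$. Its $\mathcal K$-coordinate $k$ therefore normalizes $R_{\mathcal K}$, by 2.1.

By Alperin's theorem, $\mathcal C$ is generated by automorphisms of $\mathcal C$-centric subgroups $V$. For such $V$ we have $VY_{\mathcal K}\in\delta(\mathcal K)$ by 1.3(d). So these automorphisms are induced by elements $k$ as above, and $R_{\mathcal K}\trianglelefteq\mathcal C$.

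Finally, let $k\in C_{T_{\mathcal K}}(Y_{\mathcal K})$ centralize $R_{\mathcal K}$. Then $k$ centralizes $R$, and so does each $k^{y_i}$. Hence $\hat k\in C_G(R)\le R$, and $k\in R_{\mathcal K}$. Thus $\mathcal C$ is constrained, and 1.3(c) applies. ∎

**Proposition 2.4.** *Let $w$ be a word in $\mathcal L^s$. If $S_w$ contains an admissible subcentric subgroup $Y$, then $w\in\mathbf D(\mathcal L)$.*

*Proof.* By 2.3, $Y_{\mathcal K}\in\delta(\mathcal K)$ for every $\mathcal K$. By 2.2(a), $S_w$ contains $O_p(\mathcal F)\prod Y_{\mathcal K}$. Now apply 1.4(d) and (e). ∎

## Section 3: Normalizers

**Theorem 3.1.** *Let $X$ be fully normalized and admissible. Then $\mathcal L_X\preccurlyeq\mathcal L$, and no other regular locality on $N_{\mathcal F}(X)$ has this property.*

*Proof.* Let $w\in\mathbf D(\mathcal L_X)$, and put $V=S_w\cap E(\mathcal L_X)$. By 1.4(e), applied to $\mathcal L_X$, the group $V$ is subcentric in $N_{\mathcal F}(X)$. So $Y=XV$ lies in $\mathcal F^s$, by 1.3(d).

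By $E$-balance, $V\le T$. Hence $V\le T_{\mathcal K}C_S(\mathcal K)$ and $N_Y(\mathcal K)=N_X(\mathcal K)V$ for each component $\mathcal K$. Also $X_{\mathcal K}\le Y_{\mathcal K}$. So $Y$ is admissible. As $Y\le S_w$, we get $w\in\mathbf D(\mathcal L)$ from 2.4.

Let $\mathcal L'\preccurlyeq\mathcal L$ be any regular locality on $N_{\mathcal F}(X)$. Then $X\trianglelefteq\mathcal L'$ by II.2.3, so $\mathbf D(\mathcal L')\subseteq\mathbf D(\mathcal L_X)$ by 1.5. The two localities are isomorphic, so their domains contain equally many words of each length. They are therefore equal. ∎

**Theorem 3.2.** *Assume the hypothesis of Theorem G. Let $\mathcal N$ be the kernel of $\rho$, and let $X$ be the preimage of $\bar X$ in $S$. Then $X$ is fully normalized and admissible, and $\rho$ induces an injective homomorphism*
$$\mathcal L_X/(\mathcal N\cap\mathcal L_X)\longrightarrow\bar{\mathcal L}$$
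*which identifies the fusion system of its source with $N_{\bar{\mathcal F}}(\bar X)$.*

*Proof.* Put $T_0=S\cap\mathcal N$. By 1.2, each $\bar{\mathcal F}$-morphism lifts to an $\mathcal F$-morphism between full preimages. So $X$ is fully normalized, and $N_{\bar{\mathcal F}}(\bar X)$ is the image of $N_{\mathcal F}(X)$.

We first show:

(1) If $g\in N_{\mathcal L}(T_0)$, then $S_{g^{-1}}\cap T$ depends only on $g\rho$.

Take a splitting $g=nf$, with $f$ depending only on $g\rho$. Then $T_0\le S_n$, so $n$ normalizes $T$ by 1.4(c). Hence $S_{g^{-1}}\cap T=S_{f^{-1}}\cap T$, proving (1).

Let $\mathcal K$ be a component. If $\mathcal K\subseteq\mathcal N$, then $X_{\mathcal K}=T_{\mathcal K}\in\delta(\mathcal K)$. Otherwise $\mathcal K$ centralizes $\mathcal N$. In that case let $x\in N_X(\mathcal K)$, and choose $t\in T_{\mathcal K}$ so that $c=xt^{-1}$ acts trivially on $\mathcal K\rho$. For $k\in\mathcal K$, the product $k^ck^{-1}$ is defined, by (1) and 1.4(e). It lies in $\mathcal K\cap\mathcal N\le Z(\mathcal K)$. So $k\mapsto k^ck^{-1}$ is a homomorphism from $\mathcal K=O^p(\mathcal K)$ to a $p$-group, and is trivial. Thus $X$ is inner on $\mathcal K$.

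This shows that $X$ is admissible. Then $\mathcal L_X\preccurlyeq\mathcal L$ by 3.1, and $\mathcal N_0=\mathcal N\cap\mathcal L_X\trianglelefteq\mathcal L_X$ by III.9.2(b). As $\rho$ is constant on cosets of $\mathcal N_0$, it induces a homomorphism on $\mathcal L_X/\mathcal N_0$.

For injectivity, let $g,h\in\mathcal L_X$ with $g\rho=h\rho$. Both normalize $T_0=X\cap\mathcal N$. The group $S_{g^{-1}}\cap E(\mathcal L_X)$ is an object of $\mathcal L_X$ contained in $T$, so it lies in $S_{h^{-1}}$ by (1). Hence $(h,g^{-1})\in\mathbf D(\mathcal L_X)$, with product in $\mathcal N_0$. So $g$ and $h$ have the same image in $\mathcal L_X/\mathcal N_0$. ∎

## Section 4: Consequences of (A) and (B)

We now show that (A) and (B) force certain small subgroups to be objects. Intersecting the groups $S_w$, as in the next lemma, is the device behind the stratifications of [CG].

**Lemma 4.1.** *Let $(\mathcal M',\Delta',S')$ and $(\mathcal M,\Delta,S)$ be localities on $\mathcal F'$ and $\mathcal F$, with $\mathcal M'\preccurlyeq\mathcal M$ and $S'\le S$. Let $P\in\Delta'$. Then there is $w\in\mathbf D(\mathcal M)$ with $P\le S_w$ such that:*

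(a) *each $\mathcal F'$-morphism $P\to S'$ extends to an $\mathcal F$-morphism $S_w\to S$;*

(b) *each $\mathcal F'$-automorphism of $P$ extends to an $\mathcal F$-automorphism of $S_w$;*

(c) *$N_{S'}(P)$ normalizes $S_w$.*

*Proof.* Let $\mathbf U$ be the set of words $u$ in $\mathcal M'$ with $P\le S'_u$. Then $\mathbf U\subseteq\mathbf D(\mathcal M')\subseteq\mathbf D(\mathcal M)$. For $u,v\in\mathbf U$ we have $u\circ u^{-1}\circ v\in\mathbf U$ and $S_{u\circ u^{-1}\circ v}=S_u\cap S_v$. So some $w\in\mathbf U$ satisfies $S_w\le S_u$ for all $u\in\mathbf U$. This gives (a).

If $P^u=P$, then $u\circ w\in\mathbf U$, and so $(S_w)^u=S_w$. This gives (b) and (c). ∎

**Lemma 4.2.** *Let $G$ be a finite group with Sylow $p$-subgroup $S$, and let $\mathcal M$ be a proper locality on $\mathcal F=\mathcal F_S(G)$. Let $G_0\trianglelefteq G$, put $T=S\cap G_0$, and assume*
$$G=G_0\,C_G(T)\,N_G(S).\tag{$*$}$$
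*Then there is $\mathcal N\trianglelefteq\mathcal M$ with $S\cap\mathcal N=T$ and $\mathcal F_T(\mathcal N)=\mathcal F_T(G_0)$. For each $w\in\mathbf D(\mathcal M)$ there is $u\in\mathbf D(\mathcal N)$ with $S_u\cap T=S_w\cap T$.*

*Proof.* The system $\mathcal E=\mathcal F_T(G_0)$ is normal in $\mathcal F$. By [CH, Theorem A], there is $\mathcal N^s\trianglelefteq\mathcal M^s$ with $S\cap\mathcal N^s=T$ and $\mathcal F_T(\mathcal N^s)=\mathcal E$. Put $\mathcal N=\mathcal N^s\cap\mathcal M$ and $\mathcal E'=\mathcal F_T(\mathcal N)\subseteq\mathcal E$.

By I.3.5, $N_{\mathcal N^s}(T)$ normalizes $TC_S(T)$. By III.2.2(a) it then normalizes a member of $\mathcal F^{cr}$, so it lies in $\mathcal N$. Hence $\mathrm{Aut}_{\mathcal E'}(T)=\mathrm{Aut}_{\mathcal E}(T)$. By $(*)$, $\mathrm{Aut}_{\mathcal F}(T)$ is generated by this group and the automorphisms induced by $N_{\mathcal M}(S)$. As $N_{\mathcal M}(S)$ acts on $\mathcal N$, it follows that $\mathrm{Aut}_{\mathcal F}(T)$ preserves $\mathcal E'$.

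Let $f\in\mathcal N^s$. By 1.3(b) and 1.2, $f$ is the product of a word $v=(n_1,h_1,\dots,n_r,h_r)$ with $n_i\in\mathcal N$, $h_i\in N_{\mathcal M}(T)$ and $S_v=S_f$. By the Frattini calculus (I.3.4), $h=h_1\cdots h_r$ is defined in $\mathcal M^s$ and $f\in\mathcal N^sh$. So $h\in N_{\mathcal N^s}(T)\subseteq\mathcal N$. On $S_f\cap T$, the map $c_f$ is a composite of $\mathrm{Aut}_{\mathcal F}(T)$-conjugates of the maps $c_{n_i}$, followed by $c_h$. It therefore lies in $\mathcal E'$, and $\mathcal E'=\mathcal E$.

Finally, let $f_1,\dots,f_r$ be the initial products of $w$, with splittings $f_i=n_ih_i$. Then $S_{f_i}\le S_{n_i}$ and $S_{f_i}\cap T=S_{n_i}\cap T$. By 1.1(a), the word $u=(n_1,n_1^{-1},\dots,n_r,n_r^{-1})$ is as required. ∎

Condition $(*)$ holds if $G/G_0$ has a normal Sylow $p$-subgroup, or if $G_0$ is a direct factor of $G$. Call a subgroup *accessible* if it is joined to $G$ by a chain of normal inclusions satisfying $(*)$. Iterating 4.2 gives the following.

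**Corollary 4.3.** *Let $\mathfrak M$ satisfy (A), let $\mathcal M$ be a member on $\mathcal F_S(G)$, and let $G_0$ be accessible in $G$. Then some partial subgroup $\mathcal N$ of $\mathcal M$ is a member on $\mathcal F_{S\cap G_0}(G_0)$, and $S_w\cap G_0$ is an object of $\mathcal N$ for each $w\in\mathbf D(\mathcal M)$.* ∎

**Example 4.4.** Let $p=2$ and $G=SL_3(7)\rtimes X$, where $X$ is generated by the inverse-transpose automorphism. Then $N_G(X)\cong X\times PGL_2(7)$. Choose $S$ so that $X$ is fully normalized. The group $T=S\cap SL_3(7)$ is semidihedral of order $32$, and $C_T(X)$ is its dihedral subgroup of order $16$.

Suppose that a regular locality on $N_{\mathcal F}(X)$ were an im-partial subgroup of the regular locality on $\mathcal F=\mathcal F_S(G)$. Apply 4.1 to its object $P=Z(T)$, and put $R=S_w\cap T$. In $PGL_2(7)$, the group $P$ is conjugate to a non-central subgroup of $T$, whose centralizer in $T$ is a four-group. So $R$ is elementary abelian by 4.1(a), and is normal in $C_T(X)$ by 4.1(c). Hence $R=P$.

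By 4.3, $P$ is then subcentric for $SL_3(7)$. But its centralizer is $GL_2(7)$, whose $2$-fusion system is not constrained.

**Lemma 4.5.** *Let $\mathfrak M$ satisfy (A) and (B). Let $G$ be a finite group with Sylow $p$-subgroup $S$, and let $H\trianglelefteq G$ have $p$-power index. Let $1\ne Q\le S$, with $Z(Q)$ Sylow in $C_G(Q)$. Let $d\ge|G|$ be prime to $p$, and put*
$$G^*=(G\times Q)\wr C_d,\qquad S^*=(S\times Q)^d.$$
*Identify $G$ with its copy in the first coordinate, and let $\mathcal M$ be a member on $\mathcal F_{S^*}(G^*)$.*

*Then there are a member $\mathcal N\preccurlyeq\mathcal M$ on $\mathcal F_{S\cap H}(H)$ and a $Q$-invariant object $R$ of $\mathcal N$ with the following property. For each $g\in G$ with $Q^g\le S$, there is $c\in C_G(Q)$ with $R^{cg}\le S$.*

*Proof.* List the elements $g$ with $Q^g\le S$ as $1=g_1,\dots,g_d$, allowing repetitions. Let $Y=\{(u,u)\mid u\in Q\}$. Its normalizer in $G\times Q$ is $Y(C_G(Q)\times1)$, with Sylow subgroup $Y'=Y(Z(Q)\times 1)$. Put
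$$b=\big((g_i,1)\big)_i,\qquad X=(Y^d)^b,\qquad P=(Y'^{\,d})^b.$$
Then $P\le S^*$, and $P$ is Sylow in $N_{G^*}(X)$. So $X$ is fully normalized, and $P=N_{S^*}(X)$.

Apply (B) to $X$, and then 4.1 to $P$, obtaining $w\in\mathbf D(\mathcal M)$. The chain $H\trianglelefteq H^d\trianglelefteq G^*$ shows that $H$ is accessible. So 4.3 provides $\mathcal N$, with $R=S^*_w\cap H$ as an object. The first copy of $Y$ lies in $S^*_w$, so $Q$ normalizes $R$.

Fix $i$. The group $(C_d)^b$ normalizes $X$ and $P$. One of its elements sends $(u,u)$ in the first coordinate to $(u^{g_i},u)$ in the $i$-th, for all $u\in Q$. By 4.1(b), some element of $N_{G^*}(S^*_w)$ does the same. That element carries the first copy of $G$ to the $i$-th by a map $x\mapsto x^a$, with $a\in G$. Then $a\in C_G(Q)g_i$ and $R^a\le S$. ∎

## Section 5: Frames

A *frame* of a vector space is a set of lines of which the space is the direct sum. We construct a linear $p$-group with so many invariant frames that the objects supplied by Section 4 become too small to be subcentric.

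Let $k_0=\mathbb F_q$ with $q\equiv1\pmod{2p}$. For an extension $F$ of $p$-power degree, let $\mu(F)$ be the Sylow $p$-subgroup of $F^\times$. Then $|\mu(F)|=[F:k_0]\,|\mu(k_0)|$, so $\mu(F)$ generates $F$ over $k_0$. A comparison of orders shows that the stabilizer of a frame in $GL_r(F)$ has index prime to $p$.

Let $[k_1:k_0]=p^3$, and let $\zeta$ generate $\mu(k_1)$. Put $\Lambda=\mathbb Z/|\mu(k_1)|\mathbb Z$ and $\Omega=\Lambda^6$, with coordinates $x_1,x_2,x_3,y_1,y_2,y_3$. Let $V$ be the space of functions $\Omega\to k_1$.

The point masses span a frame $\Phi_\infty$ of $V$. Each function $\phi:\Omega\to\Lambda$ gives a frame $\Phi(\phi)$, spanned by the functions $\zeta^{\phi+\ell}$ with $\ell$ linear. Put
$$\phi_0=0,\quad\phi_1=x_2x_3,\quad\phi_2=x_1x_3,\quad\phi_3=x_1x_2,\quad\phi_4=x_1x_2x_3+\textstyle\sum_i x_iy_i.$$
The *basic frames* are $\Phi_\infty$ and the five frames $\Phi(\phi_j)$.

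**Lemma 5.1.** *There is an absolutely irreducible $p$-subgroup $P_0$ of $GL(V)$ which contains $\mu(k_1)$ and which, for each basic frame, permutes the $\mu(k_1)$-multiples of the given spanning vectors.*

*Proof.* The maps $\beta:(x,y)\mapsto(x+c,\ y+xM+c')$, with $c,c'\in\Lambda^3$ and $M$ a $3\times3$ matrix, form a $p$-group. Modulo affine functions, each fixes $\phi_0,\dots,\phi_3$ and changes $\phi_4$ by
$$c_1x_2x_3+c_2x_1x_3+c_3x_1x_2+xMx^{t}.$$
Given $c$, we can choose $M$ to make this vanish. So the subgroup $B$ fixing every $\phi_j$ modulo affine functions is transitive on $\Omega$.

Let $P_0$ consist of the maps $f\mapsto\zeta^\alpha\cdot(f\circ\beta)$, with $\alpha$ affine and $\beta\in B$. Its diagonal subgroup has distinct characters on the point masses, and these are permuted transitively. So $P_0$ is absolutely irreducible. The other assertions hold by construction. ∎

**Lemma 5.2.** *Let $u,u'\in\Lambda^\times$. Suppose that, over some extension of $k_1$, an invertible linear map preserves $\Phi_\infty$ and sends $\Phi(u\phi_j)$ to $\Phi(u'\phi_j)$ for all $j$. Then $u=u'$.*

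*Proof.* The map has the form $f\mapsto b\cdot(f\circ\beta)$, with $\beta$ a permutation of $\Omega$. Since it preserves $\Phi(0)$, the function $b$ is a multiple of some $\zeta^\ell$, and $\beta$ is affine. Put $v=u'/u$. Then $\phi_j\circ\beta-v\phi_j$ is affine for each $j$.

Let $L$ be the linear part of $\beta$. Taking second differences shows that $L$ multiplies each bilinear form $x_ix_j'+x_jx_i'$, with $i\ne j$, by $v$. So $L$ preserves the radicals $\{x_i=x_j=0\}$. It follows that $x_i\circ L=\lambda_ix_i$, where $\lambda_i\lambda_j=v$ for $i\ne j$. Taking third differences of $\phi_4$ gives $\lambda_1\lambda_2\lambda_3=v$. Hence each $\lambda_i=1$, and $v=1$. ∎

**Notation 5.3.** Put $n=\dim_{k_0}V$. Choose an extension $k\supseteq k_1$ of $p$-power degree with
$$|\mu(k)|\ge pn\cdot n!,$$
and let $[k':k]=p$. Let $\Gamma=\mathrm{Gal}(k'/k_0)$ act on $W=V\otimes_{k_0}k'$ through the second factor. Put
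$$H=GL_{k'}(W),\qquad G=H\Gamma,\qquad\tilde H=GL_k(W),\qquad\tilde G=\tilde H\Gamma.$$
Let $X=\mu(k')$ act as scalars. Since $X$ generates $k'$, we have $C_{\tilde G}(X)=H$ and $N_{\tilde G}(X)=G$.

The map $f\otimes\lambda\mapsto(\lambda f^\sigma)_\sigma$ identifies $W$ with $\bigoplus W_\sigma$, where $\sigma$ runs through $\mathrm{Gal}(k_1/k_0)$ and $W_\sigma$ is the space of functions $\Omega\to k'$. The $W_\sigma$ are absolutely irreducible $P_0$-modules. They are pairwise non-isomorphic, as $\zeta\in P_0$ acts on $W_\sigma$ by $\zeta^\sigma$.

Let $D\le H$ be the group of maps which are scalar on each $W_\sigma$, and put $A=O_p(D)$. Then $C_{\tilde G}(XP_0)=D$. Finally put $Q=P_0\times\Gamma$. Since $C_G(\Gamma)=GL_{k_0}(V)\times\Gamma$, we have
$$C_G(Q)=k_1^\times\times\Gamma,\qquad k_1^\times\le D.$$
In particular $Z(Q)$ is Sylow in $C_G(Q)$.

A basic frame $\Phi$ gives a frame $\Phi^\sigma$ of $W_\sigma$. Here $\Phi_\infty^\sigma=\Phi_\infty$, and $\Phi(\phi)^\sigma=\Phi(u\phi)$ if $\zeta^\sigma=\zeta^u$. Say that a frame of $W$ *lies over* $\Phi$ if, for every $\sigma$, the projections of its lines to $W_\sigma$ are non-zero and form the set $\Phi^\sigma$. This property is preserved by $D$.

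Each basic frame $\Phi$ has a $Q$-invariant frame $\hat\Phi$ over it. Namely, take the lines through the vectors $\zeta^if\otimes1$, where $0\le i<p^3$ and $f$ is a spanning vector of $\Phi$. This set is $P_0$-invariant because $\zeta^{p^3}\in k_0$.

Call a $p$-subgroup of $H$ *framed* if it contains $P_0$ and preserves some frame over each basic frame.

**Lemma 5.4.** *Let $P$ be framed.*

(a) *$P$ centralizes $D$.*

(b) *$g^{n!}\in X$ for all $g\in P$.*

(c) *A non-identity element of $P\cap D$ acts non-trivially on more than two of the $W_\sigma$.*

*Proof.* (a) The group $P_1=C_P(D)$ consists of the elements of $P$ preserving each $W_\sigma$, and it contains $P_0$. So each $g\in N_P(P_1)$ permutes the $W_\sigma$. If $W_\sigma g=W_\tau$, then $g$ sends $\Phi^\sigma$ to $\Phi^\tau$ for every basic frame $\Phi$. Then $\sigma=\tau$ by 5.2. Thus $N_P(P_1)=P_1$, and $P=P_1$.

(b) The element $g^{n!}$ fixes every line of every $P$-invariant frame. By (a), it then fixes every line of $\Phi_\infty^\sigma$ and of $\Phi(0)^\sigma$, so it is scalar on $W_\sigma$. It also fixes a line which projects non-trivially to every $W_\sigma$. So these scalars agree.

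(c) A non-scalar element of $P\cap D$ permutes a frame over $\Phi_\infty$ without fixing any of its lines. Its fixed space therefore has dimension at most $n/2$. So it is non-trivial on at least $p^3/2\ge4$ of the $W_\sigma$. ∎

**Lemma 5.5.** *For $r\ge p$, the $p$-fusion system of $SL_r(k)$ is not constrained.*

*Proof.* If $r>p$, let $\lambda$ generate $\mu(k)$. The centralizer of $\mathrm{diag}(\lambda I_p,\lambda^{-p},1,\dots,1)$ has $SL_p(k)$ as a normal subgroup. By 1.3(a) and (c), we may therefore assume $r=p$.

A Sylow subgroup has the form $S_0=B\langle c\rangle$, where $B$ is diagonal of index $p$ and $c$ permutes the coordinate lines cyclically. Here $|C_{S_0}(c)|=p^2$, and $c$ is conjugate to an element of $B$. If $O$ is normal in the fusion system, this conjugation extends to $O$. So $|O\cap B|\le p^2$, and $|O|\le p^3$. If also $C_{S_0}(O)\le O$, then $|\mu(k)|<|S_0|\le p^3\cdot(p^3)!$, contrary to the choice of $k$. ∎

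**Theorem 5.6.** *Let $\mathfrak M$ satisfy (A) and (B), and let $d\ge|G|$ be prime to $p$. Then no member of $\mathfrak M$ is a locality on the $p$-fusion system of $\tilde G^*=(\tilde G\times Q)\wr C_d$.*

*Proof.* Choose Sylow subgroups $S$ of $G$ and $\tilde S$ of $\tilde G$ with $QA\le S\le\tilde S$. Put $U=S\cap H=\tilde S\cap H$ and $\tilde S^*=(\tilde S\times Q)^d$. Let $\Psi$ be an $S$-invariant frame of the $k'$-space $W$. We identify $\tilde G$ with its copy in the first coordinate.

Suppose that $\tilde{\mathcal M}$ is a member on $\mathcal F_{\tilde S^*}(\tilde G^*)$.

*Step 1: a framed object.* The normalizer of $X^d$ in $\tilde G^*$ is $G^*=(G\times Q)\wr C_d$, and $X^d$ is fully normalized. So (B) gives a member $\mathcal M\preccurlyeq\tilde{\mathcal M}$ on $\mathcal F_{S^*}(G^*)$. Now 4.5 gives a member $\mathcal N\preccurlyeq\mathcal M$ on $\mathcal F_U(H)$ and an object $R_1$ of $\mathcal N$. Then $P=XP_0R_1$ is also an object of $\mathcal N$.

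Let $\Phi$ be a basic frame. By Sylow's theorem there is $g\in G$ with $\hat\Phi g=\Psi$ and $Q^g\le S$. By 4.5, $R_1$ preserves $\hat\Phi c^{-1}$ for some $c\in C_G(Q)$. This frame lies over $\Phi$ and is $XP_0$-invariant. Thus $P$ is framed. By 5.4(a), $A\le N_U(P)$.

*Step 2: passage to $\tilde{\mathcal M}$.* Apply 4.1 to $\mathcal N\preccurlyeq\tilde{\mathcal M}$ and $P$. We obtain $w\in\mathbf D(\tilde{\mathcal M})$ such that $R=\tilde S^*_w\cap\tilde H$ contains $P$ and is normalized by $A$. We claim that $R_0=R\cap H$ is framed.

Let $\Theta$ be a $P$-invariant frame over a basic frame $\Phi$. Choose $g\in H$ with $\Theta g=\Psi$ and $P^g\le U$. By 4.1(a), some element of $\tilde G^*$ agrees with $g$ on $P$ and conjugates $R$ into $\tilde S^*$. It normalizes the first coordinate, so we may replace it by an element $h\in\tilde G$. Then $a=hg^{-1}\in C_{\tilde G}(P)=D$. So $R_0^h\le\tilde S\cap H=U$, and $R_0$ preserves $\Theta a^{-1}$. This frame lies over $\Phi$, which proves the claim.

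*Step 3: $R=R_0$.* By 5.4(a), $C_{\tilde G}(R_0)=D$. So each $g\in N_R(R_0)$ normalizes $D$ and $A$. It therefore permutes the $W_\sigma$, these being the homogeneous components of the $kD$-module $W$.

Let $a\in A$ act non-trivially on just one $W_\sigma$. Then $[a,g]$ lies in $A\cap R\le R_0$, and acts non-trivially on at most two of the $W_\sigma$. So $[a,g]=1$ by 5.4(c). Thus $g$ centralizes $A\ge X$, and $g\in H$. We have shown $N_R(R_0)=R_0$, whence $R=R_0$.

*Step 4: the contradiction.* The group $SL_k(W)$ is accessible in $\tilde G^*$, by way of $\tilde H$ and $\tilde H^d$. By 4.3, $R'=R\cap SL_k(W)$ is an object of a proper locality on the fusion system of $SL_k(W)$. So $R'$ is subcentric in that system.

Let $g\in R'$. By 5.4(b), $g^{n!}$ is a scalar $\lambda\in X$. Its determinant over $k$ is $N_{k'/k}(\lambda^n)=1$. The norm maps $X$ onto $\mu(k)$ with kernel of order $p$, so $\lambda^{pn}=1$. Thus the exponent of $R'$ is a power of $p$ not exceeding $pn\cdot n!$, and it divides $|\mu(k)|$.

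Hence $k$ is a splitting field for $R'$, and $W\cong W^\circ\otimes_kk'$ for some $kR'$-module $W^\circ$. As a $kR'$-module, $W$ is then a sum of $p$ copies of $W^\circ$. So $C_{\tilde H}(R')$ is a direct product of groups $GL_r(k)$ with $p\mid r$. The centralizer of $R'$ in $SL_k(W)$ therefore has a normal subgroup $SL_r(k)$ with $r\ge p$. By 1.3(c) the fusion system of this subgroup is constrained, contrary to 5.5. ∎

## Section 6: Theorems F, G, and H

Theorem F(a) is Theorem 3.1. If $S$ is inner on every component, then so is each of its subgroups. Applying 2.4 with $Y=S_w$ then gives $\mathbf D(\mathcal L^s)=\mathbf D(\mathcal L)$, which is Theorem F(b).

For Theorem G, take $\bar{\mathcal L}_{\bar X}$ to be the quotient of the regular locality $\mathcal L_X$ which Theorem 3.2 embeds in $\bar{\mathcal L}$.

The first assertion of Theorem H is Theorem 5.6. The regular localities satisfy (A) by Theorem C of [Ch3], and there is one on every saturated fusion system. So they fail (B), at every prime.

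## References

[AKO] M. Aschbacher, R. Kessar and B. Oliver, *Fusion Systems in Algebra and Topology*, London Math. Soc. Lecture Note Series 391, 2011.

[Ch1] A. Chermak, *Finite localities I*, arXiv:1505.07786.

[Ch2] A. Chermak, *Finite localities II*, arXiv:1505.08110.

[Ch3] A. Chermak, *Finite localities III*, arXiv:1610.06161.

[CG] A. Chermak and A. Gonzalez, *Discrete localities I*, arXiv:1702.02595.

[CH] A. Chermak and E. Henke, *Fusion systems and localities – a dictionary*, Adv. Math. 410 (2022); arXiv:1706.05343.

[GH] V. Grazian and E. Henke, *Kernels of localities*, Forum Math. Sigma 10 (2022); arXiv:2109.10962.

[He1] E. Henke, *Subcentric linking systems*, Trans. Amer. Math. Soc. 371 (2019); arXiv:1506.01458.

[He2] E. Henke, *Direct and central products of localities*, J. Algebra 491 (2017); arXiv:1609.04362.

[He3] E. Henke, *Commuting partial normal subgroups and regular localities*, Mem. Amer. Math. Soc. 291 (2023); arXiv:2103.00955.

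[He4] E. Henke, *Normalizers and centralizers of subnormal subsystems of fusion systems*, arXiv:2109.14038.
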